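\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{{\bf r}}
\newcommand{\lv}{{\bf l}}
\newcommand{\E}{\mathsf{E}}

\begin{document}
\title{Tunneling and EPR line shapes due to interacting dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We derive the broadening of EPR and tunneling resonances by a Gibbs ensemble of elastically
interacting edge dislocations, keeping correlations of all orders. At any coupling $\beta>0$ the
line has a limit in an infinite crystal, and it becomes Gaussian as $\beta\to0$. At low
concentration $c$ the line is Lorentzian if and only if $\beta\ge3$. For $2<\beta<3$ it has
neither shape: the width scales as $c^{1/(4-\beta)}$ and the wings follow a power law whose
exponent varies with $\beta$.
}
\maketitle

Resonance lines of the molecular magnet Mn$_{12}$ acetate are broadened by a spread of the
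uniaxial anisotropy constant $D$ \cite{park}.
Garanin and Chudnovsky \cite{gc} attributed this spread to dislocations and calculated it by the
statistical method (see also Ref.\ \cite{stoneham}) for two arrangements.
Independent dislocations gave a Gaussian line whose width grows without bound with the crystal
size, and independent tight pairs gave a Lorentzian line.
The intermediate case, the distribution of pair lengths, and the interaction that causes the
pairing were left open.
The same strain statistics arise in the theory of X-ray profiles and internal stresses.
There the correlations between dislocations are either prescribed \cite{wilkens,ks} or supplied
as input to an expansion cut off at pair correlations \cite{gb,cg,ig} (see Ref.\ \cite{wz} for
recent simulations).
This leads to a size-independent distribution with an inverse-cubic far tail.
For the related two-dimensional Coulomb gas, rigorous low-density results exist for the free
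energy and the numbers of dipoles and multipoles \cite{bs}, but we know of none for the
distribution of the local field.
In this Letter the line is derived from the elastic interaction itself, with no truncation of
correlations.
Both shapes of Ref.\ \cite{gc} emerge as limits of one model, Eqs.\ (\ref{Gauss}) and
(\ref{Lorentz}).
Between them we find a third regime, Eq.\ (\ref{Wings}), and we obtain the concentration
dependence of the width of the dilute system at every coupling, Eq.\ (\ref{Widths}).

A rough estimate, which is not used in the derivation, shows why a third regime should exist.
With a logarithmic interaction of strength $\beta$, a pair of length $l$ has the statistical
weight $\zeta^2l^{-\beta}$, where $\zeta$ is the fugacity.
For $\beta>2$ most pairs are tight, and the concentration is $c\sim\zeta^2$.
The Lorentzian width, however, is proportional to the mean pair length, which diverges for
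$\beta\le3$.
Rare long pairs then take over.
For $\beta<3$ they begin to overlap at the length
\begin{equation}\label{xiDef}
\xi=\zeta^{-2/(4-\beta)}
\end{equation}
and create strains of order $1/\xi\gg c$.
In the Coulomb gas, $\beta=2$ and $3$ are known as the first two thresholds in the fugacity
expansion of the pressure, and $\xi$ as the scale at which dipoles cease to be dilute
\cite{bgn,bs}.

We take the spin Hamiltonian ${\cal H}=-(D+D')S_z^2-H_zS_z$, where $D'$ is linear in the
diagonal components of the strain \cite{gc}.
The $k$th tunneling resonance is shifted in field by $kD'$, and the EPR line between levels $m$
and $m-1$ by $-(2m-1)D'$.
Both line shapes are therefore given by the distribution of $\tilde D'=D'/D$.
Consider parallel edge dislocations at the points $\rr_i$ of the plane perpendicular to their
axes.
We use coordinates $\rr=(x,y)$ in this plane, in lattice units, with Burgers vectors
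$q_i{\bf e}_x$, $q_i=\pm1$.
For a configuration $X=\{(\rr_i,q_i)\}_{i=1}^n$ and any function $\eta$ we write
$\eta(X)=\sum_iq_i\eta(\rr_i)$.
At the origin $\tilde D'=h(X)$, where
\begin{equation}\label{hDef}
h(\rr)=\frac{g(\varphi)}{r},\qquad g=g_1\sin\varphi+g_3\sin3\varphi .
\end{equation}
This covers the orientations treated in Ref.\ \cite{gc}.
In terms of the magnetoelastic constants $g_0,g_0'$ of that paper and the Poisson ratio
$\sigma$, dislocations along the easy axis have $g_3=0$ and
$|g_1|=g_0(1-2\sigma)/[2\pi(1-\sigma)]$.
Those perpendicular to it have $g_1=g_3=\pm g_0/[4\pi(1-\sigma)]$ if $g_0=g_0'$.
Angular averages are denoted by a bar, and we assume $\overline{g^2}=(g_1^2+g_3^2)/2>0$.

It is convenient to write the elastic energy as an integral over length scales.
Let $u(\rr)=(1-2y^2)e^{-r^2}$ and
\begin{align}
Q_s(I,J)&=\sum_{i\in I,\,j\in J}q_iq_j\,u\Big(\frac{\rr_i-\rr_j}{s}\Big),\nonumber\\
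U_{s,a}(X)&=\frac\beta2\int_s^a\frac{ds'}{s'}\,Q_{s'}(X,X).\label{UDef}
\end{align}
The Fourier transform of $u$ is $(\pi/2)k_y^2e^{-k^2/4}\ge0$, so that $U_{s,a}\ge0$.
The total energy $U=U_{1,\infty}$ is infinite if $X$ is charged, $\sum_iq_i\ne0$.
For neutral $X$ it equals $-\beta\sum_{i<j}q_iq_jv(\rr_i-\rr_j)$, where
\begin{equation}\label{vDef}
v(\rr)=\int_1^\infty\frac{ds}{s}\Big[1-u\Big(\frac\rr s\Big)\Big]
=\ln r+\sin^2\varphi+\frac{\gamma_E}2+o(1)
\end{equation}
at large $r$ and $\gamma_E$ is Euler's constant.
This is the standard interaction of edge dislocations \cite{hl}, with its angular part, smoothed
inside the core.
We give configurations in a bounded region $\Lambda$ the weight $\zeta^ne^{-U}$.
This ensemble has the largest entropy at a given mean number of dislocations and mean stored
energy, so $\beta$ is an inverse effective temperature (cf.\ Ref.\ \cite{ggk}).
The Fourier transform of the line is $F(\omega)=Z[\omega h]/Z[0]$, with
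\begin{equation}\label{ZDef}
Z[\eta]=\int_\Lambda dX\,\zeta^ne^{-U(X)+i\eta(X)} .
\end{equation}
Here $\int dX=\sum_n(1/n!)\sum_{\{q_i\}}\int d^2r_1\cdots d^2r_n$.
Since $F$ is even, we take $\omega>0$.
Limits of line shapes are understood as limits in distribution.
The letter $K$ denotes positive constants that may change from line to line.
For the moment they depend only on $g_1$ and $g_3$.

We first show that the size of the crystal drops out at any $\beta>0$ and $\zeta>0$.
Let $\psi_a(\rr)$ be the sum of a constant uniformly distributed in $[0,2\pi)$ and an
independent centered Gaussian field that vanishes at the origin and whose increments have the
spectral density
\begin{equation}\label{CDef}
C_a({\bf k})=\frac{\pi\beta}2k_y^2I_a(k),\qquad
I_a(k)=\int_a^\infty\! s^3e^{-s^2k^2/4}ds .
\end{equation}
With $\E$ denoting the average over this field,
$\E\,e^{i\psi_a(X)}=e^{-U_{a,\infty}(X)}$.
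This gives the sine-Gordon representation
\begin{equation}\label{SG}
Z[\eta]=\E\exp\Big[2\int_\Lambda d^2r\,\zeta\cos(\psi_1+\eta)\Big].
\end{equation}
Equations (\ref{ZDef}) and (\ref{SG}) imply $0<Z[\eta]\le Z[0]$ for real $\eta$.
Let $\langle\ldots\rangle_\eta$ be the normalized average with the weight (\ref{SG}).
The local concentration of dislocations is $2\zeta\langle\cos\psi_1(\rr)\rangle_0$.

Allow $\zeta\ge0$ to depend on position and apply the duplication argument of Refs.\
\cite{ginibre,mmp,fp}.
Modulo $2\pi$, two independent copies $\psi_1,\psi_1'$ can be represented as
$\psi_1=\phi-\phi'$ and $\psi_1'+\eta=\phi+\phi'$.
Here $\phi$ and $\phi'$ are independent and identically distributed, each being the sum of
$\eta/2$, a uniform constant, and a Gaussian field with half the covariance.
Then
\begin{multline}\label{Ginibre}
Z[0]Z[\eta]\big\{\langle\cos\psi_1(\rr)\rangle_0
-\langle\cos[\psi_1(\rr)+\eta(\rr)]\rangle_\eta\big\}\\
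=2\,\E\,\sin\phi(\rr)\sin\phi'(\rr)\,e^{4\int\zeta\cos\phi\cos\phi'}\ge0,
\end{multline}
because expansion of the exponential produces a sum of squares.
The expression in braces equals $-\frac12\delta\ln(Z[\eta]/Z[0])/\delta\zeta(\rr)$.
Hence $F(\omega)$ can only decrease when $\Lambda$ is enlarged.
The same expansion with $\eta=0$ and two pairs of sines shows that $\cos\psi_1(\rr)$ and
$\cos\psi_1(\rr')$ have a nonnegative covariance, so the local concentration can only increase.
Thus both quantities converge as $\Lambda$ fills the plane, whatever its shape.
We call the limiting concentration $c$; it is uniform and $c\le2\zeta$.

To bound $F$ from below, split the strain at a radius $\rho\ge1$ into $h=h_<+h_>$,
\begin{equation}\label{Split}
h_<=\int_0^\rho\frac{ds}{s^2}\chi\Big(\frac\rr s\Big),\qquad
h_>=\int_\rho^\infty\frac{ds}{s^2}\chi\Big(\frac\rr s\Big),
\end{equation}
where $\chi=\frac14\partial_y[g_1\nabla^2-g_3(3\partial_x^2-\partial_y^2)]e^{-r^2}$.
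Direct integration shows that the sum is Eq.\ (\ref{hDef}), and that
\begin{equation}\label{hBounds}
|h_<|+r|\nabla h_<|\le\frac{Ke^{-r/\rho}}r,\qquad |h_>|+\rho|\nabla h_>|\le\frac K\rho .
\end{equation}
Using $1-\cos\theta\le2$ for $r<\omega$ and $1-\cos\theta\le\theta^2/2$ elsewhere, one finds
\begin{equation}\label{Single}
\int d^2r\,(1-\cos\omega h_<)\le\omega^2\Big[\pi\overline{g^2}\,\ln_+\frac\rho\omega+K\Big],
\end{equation}
with $\ln_+=\max(\ln,0)$.
The far part $\omega h_>$ is removed from Eq.\ (\ref{SG}) by shifting the Gaussian field, as in
Ref.\ \cite{fs}.
This produces a factor $e^{W-B/2}$, where $W$ is linear in the Gaussian field and
\begin{equation}\label{BDef}
B=\omega^2\!\int\!\frac{d^2k}{(2\pi)^2}\frac{|h_>({\bf k})|^2}{C_1({\bf k})}
\le\frac{K\omega^2}\beta\!\int\! d^2k\,k^4I_\rho\le\frac{K\omega^2}{\beta\rho^2}.
\end{equation}
We used $|h_>({\bf k})|\le K|k_y|k^2I_\rho$ and $I_\rho\le I_1$.
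Now apply Jensen's inequality in the average $\langle\ldots\rangle_0$.
Both $W$ and $\sin\psi_1$ average to zero by symmetry, so
\begin{equation}\label{Jensen}
-\ln F(\omega)\le c\int d^2r\,(1-\cos\omega h_<)+B/2 .
\end{equation}
The choice $\rho=\lambda\equiv\max[1,(\beta c)^{-1/2}]$ gives, for a crystal of any size,
\begin{equation}\label{General}
F(\omega)\ge\exp\Big\{-c\,\omega^2\Big[\pi\overline{g^2}\,\ln_+\frac\lambda\omega+K\Big]\Big\}.
\end{equation}
The limit of $F$ is therefore continuous at $\omega=0$, and by L\'evy's continuity theorem it
describes a normalized line.
In place of the crystal radius, which stands under the logarithm for independent dislocations,
one has the Debye length $\lambda$.
From now on $F$ refers to the infinite crystal.

We shall also need to discard the far field.
Define $F_<$ and $F_>$ as $F$ with $h$ replaced by $h_<$ and $h_>$.
The above argument gives $F_>\ge e^{-B/2}$.
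Since $2(1-F)$ is the mean square of $|e^{i\omega h(X)}-1|$, the triangle inequality yields
\begin{equation}\label{Far}
\Big|\sqrt{1-F}-\sqrt{1-F_<}\Big|\le\sqrt{1-F_>}\le\frac{K\omega}{\rho\sqrt\beta}.
\end{equation}

Consider now weak coupling, $\beta\to0$ at fixed $\zeta$.
Put $\omega^2=t^2/[2\pi\zeta\overline{g^2}\ln(1/\beta)]$ with fixed $t$.
Equations (\ref{Single})--(\ref{Jensen}) with $\rho=\beta^{-1/2}$ and $c\le2\zeta$ give
$\liminf F\ge e^{-t^2/2}$.
An upper bound on $F$ is obtained by restricting the dislocations to a disc of radius
$R=\beta^{-1/2+\epsilon}$, $0<\epsilon<1/2$.
Compare the gas in this disc with the neutral ideal gas of the same fugacity, in which
$n/(2\pi\zeta R^2)\to1$ in probability and in the mean.
Neutrality implies $\sum_{i<j}q_iq_j=-n/2$, so the ideal-gas average of $U$ is at most
$K\beta\zeta R^2\ln R\to0$.
As $0\le1-e^{-U}\le U$, the two ensembles coincide in the limit.
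In particular $c\to2\zeta$.
For the ideal gas with given $n$, since $h$ is odd, the transform of the line is
\begin{equation}
\Big[1-\frac1{\pi R^2}\int_{r<R}\!d^2r\,(1-\cos\omega h)\Big]^n\to e^{-(1-2\epsilon)t^2/2},
\end{equation}
the integral being $\omega^2[\pi\overline{g^2}\ln(R/\omega)+O(1)]$.
The two bounds meet as $\epsilon\to0$, and the line is Gaussian:
\begin{equation}\label{Gauss}
f_{\tilde D'}\cong\frac{e^{-\tilde D'^2/2\sigma_G^2}}{\sqrt{2\pi}\,\sigma_G},\qquad
\sigma_G^2=\pi\overline{g^2}\,c\,\ln\frac1\beta .
\end{equation}
To leading logarithmic order this is the result of Ref.\ \cite{gc} with the number of
dislocations in the whole crystal replaced by $1/\beta$.

We turn to low concentration, $\zeta\to0$ at fixed $\beta$.
The constants $K$ may now depend on $\beta$.
Because the interaction is long-ranged, we make a cluster expansion only for the scales below
some $a$ and leave the others in $\psi_a$.
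Define the connected weights $w_a$ by requiring that $\zeta^ne^{-U_{1,a}(X)}$ be the sum, over
all partitions of $X$ into clusters $I$, of $\prod_Iw_a(I)$.
Mayer's formula gives
\begin{equation}\label{VDef}
Z[\eta]=\E\,e^{V(\psi_a+\eta)},\qquad V(\psi)=\int_\Lambda dX\,w_a(X)\cos\psi(X),
\end{equation}
whenever the series for $V$, which starts at $n=1$, converges absolutely.
For one dislocation $w_a=\zeta a^{-\beta/2}$.
For $n\ge2$, differentiation of the definition with respect to $a$ leads to the equation of
Brydges and Kennedy \cite{bk},
\begin{equation}\label{BK}
w_a(X)=-\frac\beta2\int_1^a\frac{ds}s\,e^{-U_{s,a}(X)}\sum_{I,J}Q_s(I,J)w_s(I)w_s(J),
\end{equation}
where the sum runs over ordered splittings of $X$ into two nonempty parts.
Bauerschmidt and Bodineau \cite{bb} controlled this equation for the isotropic interaction and
$\beta<3$ by using the neutrality of pairs.
We need a version that holds for all $\beta$ and that records the strain a cluster can produce.

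For this purpose, join some dislocations of opposite signs in $X$ into disjoint pairs.
Add the number of unpaired dislocations to the total length of the pairs divided by $L$, and let
$d_L(X)$ be the minimum of this sum over all pairings.
Clearly $d_L\le n$, $d_L(I\cup J)\le d_L(I)+d_L(J)$, and $d_L\ge1$ for a charged cluster.
Each pair in $Q_s$ replaces $u$ by a finite difference, and $u$ is integrable together with its
first two derivatives.
Integration over the relative position of two clusters thus gives
\begin{equation}\label{QBound}
\int d^2r\,|Q_s(I,J+\rr)|\le Ks^2d_s(I)\,d_s(J).
\end{equation}
Let $\int'dX$ denote the integral per unit area, that is, with $\rr_1$ held fixed.
Let $m_n(s,L)$ and $\mu_n(s)$ be the $n$-dislocation terms of $\int'dX\,|w_s|d_L$ and
$\int'dX\,|w_s|$.
From Eqs.\ (\ref{BK}) and (\ref{QBound}), with $U_{s,a}\ge0$ and $d_s(I)\le|I|$, one obtains
\begin{align}
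m_n(a,L)&\le K\int_1^a s\,ds\sum_{j+k=n}j\,m_j(s,L)\,m_k(s,s),\label{mRec}\\
\mu_n(a)&\le K\int_1^a s\,ds\sum_{j+k=n}m_j(s,s)\,m_k(s,s).\label{muRec}
\end{align}
Introduce $\beta'=\min(\beta,7/2)$ and
\begin{equation}\label{nutau}
\nu_s=\zeta s^{2-\beta'/2},\qquad
\tau_s^2=\zeta^2s\Big(1+\int_1^sl^{2-\beta'}dl\Big).
\end{equation}
These measure the free dislocations and the dipoles at the scale $s$.
Note that $\nu_s\le2\tau_s$ and that $\tau_s/\sqrt s$ is nondecreasing.
We now prove by induction that, for $L\ge a\ge1$,
\begin{equation}\label{Main}
m_n(a,L)\le K_n\frac{\tau_a^{n-1}}{a^2}\Big(\nu_a+\tau_a\frac aL\Big),\qquad K_n\le K^n .
\end{equation}
For $L\to\infty$ this also bounds the part of $\mu_n$ due to charged clusters by
$K_n\tau_a^{n-1}\nu_a/a^2$.

The case $n=1$ is immediate.
For $n=2$ one has $w_a=\zeta^2(e^{-U_{1,a}}-a^{-\beta})$.
The integral $\int_1^au(\lv/s)\,ds/s$ equals $\ln[a/(1+l)]+O(1)$ for $l\le a$ and falls off as a
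Gaussian in $l/a$ beyond.
Two dislocations of equal sign thus have $|w_a|\le K\zeta^2a^{-\beta}e^{-l/a}$ and contribute at
most $K\nu_a^2/a^2$ to $m_2$.
For a dipole, that is, two dislocations of opposite signs separated by $\lv$,
\begin{align}
|w_a(\lv)|&\le K\zeta^2(1+l)^{-\beta}e^{-l/a},\nonumber\\
w_a(\lv)&=\zeta^2e^{-\beta v(\lv)}[1+o(1)],\qquad (1+l)/a\to0 .\label{Dipole}
\end{align}
As $d_L\le l/L$, dipoles contribute at most $K\tau_a^2/(aL)$.

For $n=3$ and $4$ the exponential in Eq.\ (\ref{BK}) has to be kept.
At each scale $s'$ divide $X$ into groups by linking dislocations closer than $s'$.
Two dislocations at a distance $r_{ij}$ are in one group above a scale $s_{ij}$ between
$r_{ij}/3$ and $r_{ij}$.
With $\Theta$ the step function,
$\int_0^\infty|u(\rr_{ij}/s')-\Theta(s'-s_{ij})|\,ds'/s'\le K$.
Hence $Q_{s'}(X,X)$ in Eq.\ (\ref{UDef}) can be replaced by the sum of the squared charges of
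the groups, with an error at most $K$ in $U_{s,a}$.
For charged $X$ this sum is at least 1.
For neutral $X$ it is at least 2 below the scale $s_*$ at which all groups become neutral, while
$d_L\le K\min(1,s_*/L)$.
Considering $s_*\le s$, $s<s_*<a$, and $s_*\ge a$ in turn, one finds
\begin{equation}\label{Gain}
e^{-U_{s,a}}d_L\le K\times
\begin{cases}(s/a)^{\beta'/2},&X\text{ charged},\\
s/L+(s/a)^{\beta'},&X\text{ neutral}.\end{cases}
\end{equation}
There are three kinds of terms in Eq.\ (\ref{BK}).
If $X$ is charged, so is one of its parts, and the contribution to $m_n$ is at most
\begin{equation}
K\int_1^a\frac{ds}{s^3}\,\tau_s^{n-1}\nu_s\Big(\frac sa\Big)^{\beta'/2}
\le K\frac{\tau_a^{n-1}\nu_a}{a^2}.
\end{equation}
If $X$ is neutral and both parts are charged, then $n=4$ and the contribution is at most
\begin{equation}
K\int_1^a\frac{ds}{s^3}\,\tau_s^2\nu_s^2\Big[\frac sL+\Big(\frac sa\Big)^{\beta'}\Big]
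\le K\Big(\frac{\tau_a^4}{aL}+\frac{\tau_a^2\nu_a^2}{a^2}\Big).
\end{equation}
If both parts are dipoles, Eq.\ (\ref{mRec}) with the dipole part of $m_2$ gives at most
$K\tau_a^4/(aL)$.
All three bounds agree with Eq.\ (\ref{Main}).

For $n\ge5$, insert Eq.\ (\ref{Main}) for smaller clusters into Eq.\ (\ref{mRec}).
One has to integrate $s^{-2}\tau_s^{n-1}(\nu_s+\tau_ss/L)$ over $ds/s$.
This function is $s^{n/20}$ times a nondecreasing one, because $(n-1-\beta')/2$ and $n/2-1$ are
both at least $n/20$.
The integral is therefore at most $20/n$ times the value at $s=a$, which cancels the factor
$j\le n$.
So one can take $K_n=K\sum_{j+k=n}K_jK_k$.
This is the recursion of the Catalan numbers, whose solutions grow only geometrically, and
Eq.\ (\ref{Main}) is proved.

Equation (\ref{muRec}) now gives $\mu_n(a)\le K^n\int_1^a\tau_s^ns^{-3}ds$.
The series (\ref{VDef}) thus converges, for any bounded $\Lambda$, if $\tau_a$ does not exceed a
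small constant $\tau_0$.
We assume this below.
Call all clusters other than dipoles the remainder.
Those with $n\le3$ are charged, so that for $L\ge a$
\begin{align}
\int_{\rm rem}'dX\,|w_a|\,n\,d_L&\le\frac K{a^2}\Big(\nu_a+\tau_a^4\frac aL\Big),\label{Rem1}\\
\int_{\rm rem}'dX\,|w_a|\,n^2&\le\frac K{a^2}\times
\begin{cases}1,&\beta<3,\\ \ln(ea),&\beta\ge3.\end{cases}\label{Rem2}
\end{align}
In the last line we used that $\tau_s^4/s^2$ is nondecreasing and grows as a power of $s$ if
$\beta<3$.

It remains to average over the scales above $a$.
Let $\langle\ldots\rangle$ be the average over $\psi_a$ with the weight $e^{V(\psi_a)}$.
Equation (\ref{VDef}) can be rewritten as
\begin{align}
\frac{Z[\eta]}{Z[0]}&=\langle e^Y\rangle\exp\Big\{-\int_\Lambda dX\,w_a[1-\cos\eta(X)]\Big\},
\nonumber\\
Y&={\rm Re}\int_\Lambda dX\,w_a\,(e^{i\psi_a(X)}-1)(e^{i\eta(X)}-1).
\end{align}
If $d_a(X)<1$, the cluster is completely paired.
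Under $\E$ the variable $\psi_a(X)$ is then Gaussian, with standard deviation $S\le Kd_a(X)$.
A shift of the Gaussian field and $Z[\eta]\le Z[0]$ give
$\langle e^{t\psi_a(X)}\rangle\le e^{t^2S^2/2}$ for real $t$.
Hence, for every cluster and $p\ge1$,
\begin{equation}\label{Moments}
\big\langle|e^{i\psi_a(X)}-1|^p\big\rangle^{1/p}\le K\sqrt p\,\hat d(X),\qquad
\hat d=\min(1,d_a).
\end{equation}
Minkowski's inequality then yields $\langle|Y|^p\rangle^{1/p}\le K\sqrt p\,\Delta_1$, with
$\Delta_1$ defined below.
Such a bound on the moments implies
$0\le\ln\langle e^Y\rangle-\langle Y\rangle\le K\Delta_1^2$ \cite{vershynin}.
In $\langle Y\rangle$ the term with $\sin\psi_a(X)$ vanishes by symmetry.
We arrive at
\begin{equation}\label{Master}
\big|\ln(Z[\eta]/Z[0])+\Psi\big|\le K(\Delta_1^2+\Delta_2),
\end{equation}
where the integrals over $\Lambda$ are
\begin{align}
\Psi&=\int_{\rm dip}dX\,w_a\,[1-\cos\eta(X)],\nonumber\\
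\Delta_1&=\int dX\,|w_a|\,\hat d\,|e^{i\eta(X)}-1|,\\
\Delta_2&=\Big(\int_{\rm dip}dX\,\hat d+\int_{\rm rem}dX\Big)|w_a|\,[1-\cos\eta(X)].\nonumber
\end{align}
Similarly, the mean number of dislocations is
$\zeta\partial_\zeta\ln Z[0]=\int dX\,n\,w_a\langle\cos\psi_a(X)\rangle$.
For large discs this gives $c=2\int d^2l\,w_a(\lv)$ up to an error of the order of the right
side of Eq.\ (\ref{Rem2}).
Choose $a$ such that $\tau_a=\tau_0$.
For $\beta>2$ the error is then $o(\zeta^2)$, and
\begin{equation}\label{cRes}
c\cong2\zeta^2\int d^2l\,e^{-\beta v(\lv)} .
\end{equation}
In the same way $c$ is of order $\zeta^2\ln(1/\zeta)$ for $\beta=2$, and $c\le K/\xi^2$ for
$\beta<2$.

We now set $\eta=\omega h_<$ with $\rho\ge\max(a,\omega)$ and let $\Lambda$ fill the plane.
Rescaling the coordinates by $\omega$ gives
\begin{align}
\Psi&=\omega^2\int d^2l\,w_a(\lv)\,G_{\rho/\omega}(\lv/\omega),\label{PsiG}\\
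G_\rho(\lv)&=\int d^2r\,\{1-\cos[h_<(\rr+\lv)-h_<(\rr)]\}.\nonumber
\end{align}
By Eq.\ (\ref{hBounds}) the argument of the cosine is at most $Kl/r^2$ for $r>2l$, and at most
$K/r+K/|\rr+\lv|$ everywhere.
Therefore $G_\rho(\lv)\le K\ln(1+l)$ uniformly in $\rho$, and $G_\rho$ tends to $G_\infty$, the
same integral with the full $h$, as $\rho\to\infty$.
For $l\to0$ at fixed $\rho$, the substitution $\rr=\sqrt l\,\rr'$ and dominated convergence give
$G_\rho(\lv)=J(\lv)+o(l)$, where
\begin{equation}\label{JDef}
J(\lv)=\int d^2r\,[1-\cos(\lv\cdot\nabla h)]=\frac{\pi^2}2\,\overline{|r^2\,\lv\cdot\nabla h|}
\end{equation}
is the point-dipole integral of Ref.\ \cite{gc}.

To estimate the errors, decompose a cluster into its pairs and unpaired dislocations.
Equation (\ref{Split}) gives
\begin{equation}\label{Pos1}
\int d^2r\,|h_<(X+\rr)|\le K\int_0^\rho d_L(X)\,dL .
\end{equation}
The inequality $1-\cos\sum_i\theta_i\le n\sum_i(1-\cos\theta_i)$, Eq.\ (\ref{Single}), and
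$G_\rho\le Kl$ give
\begin{equation}\label{Pos2}
\int d^2r\,[1-\cos\omega h_<(X+\rr)]\le Kn\,\omega^2d_\omega(X)\ln\frac{e\rho}\omega .
\end{equation}
For the remainder use $\hat d\int_0^\rho d_L\,dL\le na\,d_a+\int_a^\rho d_L\,dL$ and Eq.\
(\ref{Rem1}).
For dipoles use $\hat d\le l/a$, $\int_0^\rho d_L\,dL\le Kl\ln(e+\rho/l)$, $G_\rho\le Kl$, and
Eq.\ (\ref{Dipole}).
Since $\beta'<4$, dipoles add at most $K(\omega/a)\nu_a^2\ln(e\rho/a)$ to $\Delta_1$ and
$K(\omega/a)\nu_a^2$ to $\Delta_2$.
Altogether,
\begin{align}
\Delta_1&\le K\frac\omega a\Big[\nu_a\frac\rho a+\tau_a^4\ln\frac{e\rho}a\Big],\label{Err1}\\
\Delta_2&\le K\frac\omega a\Big[\nu_a\frac\omega a+\tau_a^4\Big]\ln\frac{e\rho}\omega,
\qquad\omega\ge a .\label{Err2}
\end{align}
For $\beta<3$ one can instead use Eq.\ (\ref{Rem2}) with $d_\omega\le n$ for the remainder and
$G_\rho\le K\ln(1+l)$ for dipoles.
This gives
\begin{equation}\label{Err3}
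\Delta_2\le K\frac{\omega^2}{a^2}\ln\frac{e\rho}\omega,\qquad\omega\le a .
\end{equation}

The line shapes can now be read off.
Let first $\beta\ge3$, and define
\begin{equation}\label{gammaDef}
\gamma=\zeta^2\int_{l<\zeta^{-2}}d^2l\,e^{-\beta v(\lv)}J(\lv).
\end{equation}
The cutoff matters only at $\beta=3$, where the integral is logarithmic.
Take $\omega=t/\gamma$, $a=\epsilon\omega$, and $\rho=\omega/\epsilon$, with $t$ fixed and
$\epsilon$ small.
As $\zeta\to0$ one has $\nu_a\to0$ and $\tau_a^2\le K\epsilon t$, so the expansion converges.
By Eqs.\ (\ref{Err1}) and (\ref{Err2}), $\Delta_1$ and $\Delta_2$ are in the limit at most
$Kt^2\epsilon\ln(1/\epsilon)$.
The far-field error (\ref{Far}) is at most $K\epsilon$.
For $\beta>3$, Eqs.\ (\ref{Dipole}), (\ref{PsiG}), and dominated convergence give
$\Psi/(\gamma\omega)\to1$.
The same holds for $\beta=3$.
Indeed, for small $\delta$ the range $l<\delta a$ reproduces the logarithm in Eq.\
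(\ref{gammaDef}) with an arbitrarily small relative error, because $\ln a/\ln\zeta^{-2}\to1$,
and the range $l>\delta a$ adds at most $K\zeta^2\omega\ln(1/\delta)\to0$.
Letting $\epsilon\to0$ after $\zeta\to0$ gives $F(t/\gamma)\to e^{-t}$, that is,
\begin{equation}\label{Lorentz}
f_{\tilde D'}\cong\frac1\pi\,\frac\gamma{\tilde D'^2+\gamma^2},\qquad\beta\ge3 .
\end{equation}
For $\beta>3$, Eq.\ (\ref{cRes}) shows that $\gamma$ is $c/2$ times the average of $J$ with the
weight $e^{-\beta v}$.
For dislocations along the easy axis $J=\pi|g_1|l$, so $\gamma$ equals $(\pi/2)|g_1|c$ times the
mean pair length.

Let now $\beta<3$.
Then $\tau_s$ is of the order of $\nu_s=(s/\xi)^{2-\beta/2}$, and we can take
$a=\rho=\epsilon_0\xi$ with a small fixed $\epsilon_0$.
Put $\omega=t\xi$ with $t<\epsilon_0$.
Equations (\ref{Err1}) and (\ref{Err3}) give $\Delta_1^2+\Delta_2\le Kt^2\ln(1/t)$, and the
right side of Eq.\ (\ref{Far}) is at most $Kt$.
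Equation (\ref{PsiG}) becomes
\begin{equation}\label{PsiScaled}
\Psi=t^\alpha\int d^2l\,\frac{\omega^\beta w_a(\omega\lv)}{\zeta^2}\,G_{\epsilon_0/t}(\lv),
\qquad\alpha=4-\beta .
\end{equation}
The integrand is bounded by $Kl^{-\beta}e^{-lt/\epsilon_0}\ln(1+l)$.
For $\beta\le2$ this gives $1-F(t\xi)\le Kt^2\ln^2(1/t)$.
For $2<\beta<3$ the bound is integrable even without the exponential, and all the errors are
small compared with $t^\alpha$.
Taking first $\zeta\to0$ and then $t\to0$, one obtains
\begin{align}
1-F(t\xi)&=At^\alpha[1+o(1)],\label{Falpha}\\
A&=e^{-\beta\gamma_E/2}\int\frac{d^2l}{l^\beta}\,e^{-\beta\sin^2\varphi}\,G_\infty(\lv)>0 .
\nonumber
\end{align}
In both cases $1-F(t\xi)=o(t)$ uniformly in small $\zeta$.
The distributions of $\xi\tilde D'$ thus have normalized limits along subsequences, and none of
these is Lorentzian.
For a symmetric distribution and $0<\alpha<2$, Eq.\ (\ref{Falpha}) is equivalent to a power-law
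tail \cite{pitman}.
In each limit, for $2<\beta<3$ and $M\to\infty$,
\begin{equation}\label{Wings}
{\rm Prob}\big(\xi|\tilde D'|>M\big)\cong
\frac{2A}\pi\,\Gamma(\alpha)\sin\frac{\pi\alpha}2\;M^{-(4-\beta)} .
\end{equation}
This is the integrated form of wings $|\tilde D'|^{-(5-\beta)}$, whose exponent runs from the
cubic value at $\beta=2$ to the Lorentzian value at $\beta=3$.
The order of limits matters here.
At fixed $\zeta$ the extreme tail is constrained by Eq.\ (\ref{General}), in agreement with the
cubic law of Refs.\ \cite{gc,gb}.

To identify $1/\xi$ with the width, we must still exclude a much narrower central peak.
It suffices to show that $\limsup_{\zeta\to0}F(t\xi)$ vanishes as $t\to\infty$.
By Eq.\ (\ref{Ginibre}) this can be checked in any finite region.
We measure lengths in units of $\xi$ and note that $h(X)$, a nonconstant analytic function of the
positions, has an absolutely continuous distribution under any integrable weight.
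The Riemann--Lebesgue lemma therefore applies to integrals of $\cos th(X)$.

For $2\le\beta<3$, take $\eta=\omega h$ and a disc whose radius is a fixed fraction of $a$, so
small that $w_a\ge\zeta^2e^{-\beta v}/2$ for all dipoles in it.
By Eqs.\ (\ref{Main}) and (\ref{Rem2}), $\Delta_1$ and $\Delta_2$ are bounded independently of
$\omega$, so that $F\le Ke^{-\Psi}$.
Fatou's lemma gives
\begin{equation}
\liminf_{\zeta\to0}\Psi\ge\frac1K\int d^2r\,d^2r'\,
\frac{1-\cos t[h(\rr)-h(\rr')]}{|\rr-\rr'|^\beta}.
\end{equation}
As $t\to\infty$, the cosine drops out of the integral over $|\rr-\rr'|>\delta$.
What remains diverges as $\delta\to0$, which proves the assertion.

For $\beta<2$, take a disc of radius $M\xi$.
In units of $\xi$ a neutral configuration has the weight
$\exp\{\beta\sum_{i<j}q_iq_j[v(\xi\rr_{ij})-\ln\xi]\}$, which converges almost everywhere by
Eq.\ (\ref{vDef}).
For $1<p<2/\beta$ its $p$th power is the weight of the gas with coupling $p\beta$ and the same
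$\xi$.
The partition function of that gas is at most $e^{KM^2}$, by Eqs.\ (\ref{VDef}),
(\ref{Dipole}), and (\ref{Rem2}).
The weights are thus uniformly integrable and converge in $L^1$.
In the limit, only the empty configuration contributes to the transform at $t\to\infty$.
Comparison with the one-dipole term shows that its probability is at most $KM^{\beta-4}$, and
$M$ is arbitrary.
It also follows that $c\ge1/(K\xi^2)$, since $c\xi^2\to0$ would imply $F(t\xi)\to1$ by Eq.\
(\ref{General}).

Expressing $\xi$ and $\gamma$ through $c$, we finally obtain the width of the dilute system at
every fixed coupling:
\begin{equation}\label{Widths}
\frac{\delta D}D\sim
\begin{cases}
c^{1/2},&0<\beta<2,\\
[c/\ln(1/c)]^{1/2},&\beta=2,\\
c^{1/(4-\beta)},&2<\beta<3,\\
c\ln(1/c),&\beta=3,\\
c,&\beta>3.
\end{cases}
\end{equation}
The precise meaning is that the probability for $|\tilde D'|$ to differ from the right side by
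more than a factor $M$ vanishes when first $c\to0$ and then $M\to\infty$.
Tight pairing is thus not sufficient for a Lorentzian line.
For $2<\beta<3$ pairs of the core size account for the whole concentration (\ref{cRes}), yet a
model of independent tight pairs underestimates the width by the diverging factor
$c^{-(3-\beta)/(4-\beta)}$.
Conversely, nothing happens to the limiting shape at $\beta=4$, where the Kosterlitz--Thouless
criterion \cite{kt} places the appearance of free dislocations.

As an illustration, take the values $c=10^{-3}$ and $(\overline{g^2})^{1/2}=0.106$ of Ref.\
\cite{gc}.
For independent dislocations in a crystal of $0.5$ mm they give the standard deviation $0.027$,
close to the value $0.02$ fitted to EPR data \cite{park}.
To leading logarithmic order, Eq.\ (\ref{Gauss}) gives only $0.013$ at a coupling as weak as
$\beta=10^{-2}$, and it reaches $0.02$ at $\beta\approx10^{-5}$.
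Accounting for the whole observed width in this way therefore requires either almost
uncorrelated dislocations or a higher concentration.
Mn$_{12}$ acetate also has solvent disorder \cite{cornia}, which is not included here.

The above results concern straight dislocations of one slip system, with the elastic fields of
an infinite isotropic medium, as in Ref.\ \cite{gc}.
They hold for any resonance whose shift has the form (\ref{hDef}).
For fixed $\beta<3$ we have not found the central part of the line in closed form, nor proved
that its dilute limit is unique.
The Gibbs ensemble is itself a model, since real dislocations are not in equilibrium with the
lattice and $\beta$ has to be treated as a parameter of the sample \cite{zaiser}.
The model can, however, be tested without knowing $\beta$.
By Eqs.\ (\ref{Wings}) and (\ref{Widths}), if the integrated wings decay with an exponent
$\alpha$ between 1 and 2, then among samples with that exponent the width must scale as
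$c^{1/\alpha}$.

\end{document}
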